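# Flatness and automatic smoothness over Fermat theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carchedi and Roytenberg proved that, for a (super) Fermat theory over a field, coproduct with a near-point determined algebra preserves finite products and monomorphisms. They conjectured that it preserves all finite limits. We settle this conjecture for every such theory and classify the flat algebras. The conjecture holds exactly when the theory is essentially polynomial; otherwise the flat algebras are the algebraic ones. For smooth and holomorphic functions we prove a corrected conjecture. We also extend their automatic smoothness theorem. We determine all $C^\infty$-rings into which every ring homomorphism is smooth, and all $C^\infty$-rings out of which every $\mathbb R$-algebra homomorphism is smooth.

## 1. Introduction

### Setting

Let $\mathbf E$ be a Fermat theory [DK] or a super Fermat theory [CR] whose ground ring $K$ is a field. Thus an $\mathbf E$-algebra is a (super)commutative $K$-algebra with further operations, all admitting unique difference quotients. The main examples are the theories $C^\infty$ of smooth real functions and $\mathbf H$ of entire complex functions. In the super case, elements and ideals are homogeneous and maps preserve parity. All ring homomorphisms are unital. A morphism of $C^\infty$-rings is called *smooth*.

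A *formal Weil algebra* is a $K$-algebra $W=K\oplus N$ with $N$ a nilpotent ideal, of any dimension. It is canonically an $\mathbf E$-algebra. A *near-point* of an $\mathbf E$-algebra $A$ is a morphism from $A$ to a formal Weil algebra. Let $\operatorname{Rad}A$ be the intersection of the kernels of all near-points, and put $LA=A/\operatorname{Rad}A$. The algebra $A$ is *near-point determined* (npd) if $\operatorname{Rad}A=0$.

Write $\otimes$ for the tensor product over $K$, write $\odot$ for the coproduct of $\mathbf E$-algebras, and write
$$A\circledcirc B=L(A\odot B)$$
for the coproduct of npd algebras. Following [CR], an npd algebra $A$ is *flat* if $A\circledcirc-$ preserves finite limits of npd algebras.

### Previously known results

To my knowledge, the best general results are the following.

**Exactness.** For npd $A$, the functor $A\circledcirc-$ preserves finite products and monomorphisms [CR, Theorem 1.4]. Consequently its comparison map for a pullback is injective. The conjecture in [CR, §4.3] asserts that every npd algebra is flat. An exactness statement for $C^\infty$-rings and maps between Weil algebras appears in [Fa, Proposition 3.1].

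**Automatic smoothness.** Every $K$-algebra homomorphism from an $\mathbf E$-algebra to an npd algebra is an $\mathbf E$-morphism [CR, Theorem 1.3]. The $C^\infty$ case is due to Borisov [B, Proposition 8], and a related result with a topological hypothesis is in [KKM]. Reichard [R] and Shiota [S] constructed non-smooth homomorphisms into rings of germs.

### New results

Let $K\{z\}$ denote the free $\mathbf E$-algebra on a finite list $z$ of variables. Call $\mathbf E$ *essentially polynomial* if $K[z]\to L(K\{z\})$ is surjective for every $z$. Equivalently, each operation agrees on all npd algebras with some fixed polynomial. Call an algebra *algebraic* if each of its even elements is a root of a nonzero polynomial over $K$.

**Theorem A (classification of flat algebras).** *Let $A$ be an npd algebra.*

1. *$A$ is flat if and only if $A\otimes B\to A\circledcirc B$ is bijective for every npd algebra $B$.*
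2. *If $\mathbf E$ is essentially polynomial, then $A$ is flat.*
3. *If $\mathbf E$ is not essentially polynomial, then $A$ is flat if and only if it is algebraic. Moreover, there is one pullback square, depending only on $\mathbf E$, that no non-algebraic $A$ preserves.*

*The conjecture of Carchedi and Roytenberg therefore holds for $\mathbf E$ if and only if $\mathbf E$ is essentially polynomial.*

In particular, it fails for smooth, real analytic and entire functions, and for their superizations.

Here is an explicit counterexample for $C^\infty$. Consider the diagram
$$C^\infty(\mathbb R^2)\longrightarrow C^\infty(\mathbb R)\longleftarrow\mathbb R,$$
where the first map is restriction to $y=0$. Its pullback $P$ consists of the functions $p(x,y)$ that are constant on the $x$-axis. Apply $A\circledcirc-$, where $A=C^\infty(\mathbb R)$ has coordinate $t$. The pullback of the new diagram contains $ye^{tx}$.

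If this function came from $A\circledcirc P$, it would equal $H(t,p_1,\dots,p_r)$ with $H$ smooth and $p_i\in P$. Let $c_i$ be the constant $p_i(x,0)$. Differentiating in $y$ at $y=0$ would give
$$e^{tx}=\sum_{i=1}^r(\partial_{i+1}H)(t,c)\,(\partial_yp_i)(x,0).$$
This is impossible, since the functions $x\mapsto e^{tx}$ are linearly independent.

The next theorem shows that this failure requires the limit to be infinitely generated.

**Theorem B (corrected conjecture).** *Let $A$ be an npd algebra.*

1. *The functor $A\circledcirc-$ preserves jointly injective families of any size. Hence $A\circledcirc\lim B_i\to\lim(A\circledcirc B_i)$ is injective for every small diagram of npd algebras.*
2. *If $\mathbf E$ is $C^\infty$ or $\mathbf H$, this map is bijective for every finite diagram whose limit is a finitely generated $\mathbf E$-algebra.*

Call an element $b$ of a $C^\infty$-ring *infinitesimal* if $1-n^2b^2$ is a sum of squares for every integer $n\ge1$. Call the ring *archimedean* if $0$ is its only infinitesimal. A $C^\infty$-ring is *$C^\infty$-reduced* [MR] if each nonzero element becomes invertible under some smooth homomorphism to a nonzero $C^\infty$-ring.

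**Theorem C (targets).** *For a $C^\infty$-ring $B$, the following are equivalent.*

1. *Every ring homomorphism from a $C^\infty$-ring to $B$ is smooth.*
2. *There is only one ring homomorphism $\mathbb R\to B$.*
3. *$B$ is archimedean.*

*If $B$ is $C^\infty$-reduced, they are also equivalent to:*

4. *Every $\mathbb R$-algebra homomorphism from a $C^\infty$-ring to $B$ is smooth.*

This reaches rings with no near-points at all. For example, the $C^\infty$-ring of measurable real functions on $[0,1]$, modulo equality almost everywhere, is archimedean. It has no $\mathbb R$-algebra homomorphism to $\mathbb R$, because $x-c$ is invertible for every real $c$.

**Theorem D (sources).** *For an arbitrary $C^\infty$-ring $A$, the following are equivalent.*

1. *$A$ is algebraic.*
2. *Every $\mathbb R$-algebra homomorphism from $A$ to a $C^\infty$-ring is smooth.*
3. *Every $\mathbb R$-linear derivation $D$ from $A$ to an $A$-module satisfies $D(f(a))=\sum_i(\partial_if)(a)\,Da_i$ for all smooth $f$ and all tuples $a$.*
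4. *$A\otimes B\to A\odot B$ is bijective for every $C^\infty$-ring $B$.*
5. *$A\odot-$ preserves finite limits of $C^\infty$-rings.*

## 2. Preliminaries

We use the following facts from [CR, §§2.2–2.3, 3.1–3.3, 4.1].

**(F1)** A quotient of an $\mathbf E$-algebra by an ideal is an $\mathbf E$-algebra. For each $f\in K\{z\}$ there are $g_i\in K\{z,z'\}$ with
$$f(z)-f(z')=\sum_i(z_i-z_i')\,g_i(z,z').\tag{1}$$

**(F2)** A formal Weil algebra $W$ has a unique compatible $\mathbf E$-structure. For any $\mathbf E$-algebra $A$, all $K$-algebra homomorphisms $W\to A$ and $A\to W$ are $\mathbf E$-morphisms, and $A\otimes W\to A\odot W$ is bijective.

**(F3)** The functor $A\odot-$ preserves finite products.

**(F4)** The functor $L$ is left adjoint to the inclusion of npd algebras. These are closed under subalgebras and limits.

Limits and directed colimits of $\mathbf E$-algebras are computed on underlying vector spaces. We write $\mu_{A,B}$ for the multiplication map from $A\otimes B$ to the coproduct under consideration.

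We also use a fact from linear algebra, proved by choosing a basis of $U$:

**(F5)** If linear maps $V\to V_i$ are jointly injective, so are the maps $V\otimes U\to V_i\otimes U$, for any vector space $U$.

**Lemma 1.** *Let $A$ and $B$ be npd.*

(a) *The map $\mu_{A,B}\colon A\otimes B\to A\circledcirc B$ is injective. It is bijective if either factor is a formal Weil algebra.*

(b) *The maps $p\circledcirc\mathrm{id}\colon A\circledcirc B\to V\circledcirc B=V\otimes B$, for near-points $p\colon A\to V$, are jointly injective.*

*Proof.* The argument follows [CR, §4.3].

(a) Let $p\colon A\to V$ and $q\colon B\to W$ be near-points. Since $V\otimes W$ is a formal Weil algebra, they induce a morphism $A\circledcirc B\to V\otimes W$. Its composite with $\mu_{A,B}$ is $p\otimes q$. The maps $p\otimes q$ are jointly injective by two applications of (F5), so $\mu_{A,B}$ is injective. If either factor is a formal Weil algebra, it is surjective by (F2).

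(b) A near-point $r\colon A\circledcirc B\to V$ factors through $(r|_A)\circledcirc\mathrm{id}$, and these $r$ are jointly injective. ∎

**Lemma 2.** *Let $A$ be an algebraic $\mathbf E$-algebra. Assume that $A$ is npd or that $\mathbf E=C^\infty$. Then, for every $\mathbf E$-algebra $B$, all $K$-algebra homomorphisms $A\to B$ are $\mathbf E$-morphisms, and $A\otimes B\to A\odot B$ is bijective.*

*Proof.* Let $A'$ be a finitely generated $K$-subalgebra of $A$. It is finite-dimensional. We first show that all its residue fields are $K$.

If $A$ is npd, finitely many near-points are jointly injective on $A'$. The kernels of the resulting maps $A'\to K$ have nilpotent intersection. So every maximal ideal of $A'$ is one of these kernels.

If $\mathbf E=C^\infty$ and $a\in A'$, then $1+a^2$ is invertible in $A$. It is therefore a non-zero-divisor in the finite-dimensional algebra $A'$, hence a unit there. This excludes the residue field $\mathbb C$.

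Apply the structure theorem for Artinian rings to the even part of $A'$. Since the odd part generates a nilpotent ideal, we obtain $A'=W_1\times\dots\times W_r$ with each $W_i$ a formal Weil algebra. Give $A'$ the product $\mathbf E$-structure, and let $e_i$ be the corresponding idempotents.

Let $\varphi\colon A'\to C$ be a $K$-algebra homomorphism to any $\mathbf E$-algebra. By (F1), the bijection
$$C\longrightarrow\prod_i C/(1-\varphi(e_i))$$
is an $\mathbf E$-isomorphism. The $i$-th component of $\varphi$ factors through $W_i$. So $\varphi$ is an $\mathbf E$-morphism by (F2).

In particular, each $A'$ is an $\mathbf E$-subalgebra of $A$. As $A$ is their directed union, the first assertion follows. By (F2) and (F3), each map $A'\otimes B\to A'\odot B$ is bijective. Taking the directed colimit gives the second assertion. ∎

## 3. Taylor series detect polynomial theories

A *point* for a list of variables $z$ is a list $c$ of elements of $K$, with $c_i=0$ whenever $z_i$ is odd. Let $w$ be a list of variables with the same parities as $z$, and put $J_k=K[w]/(w)^k$ for $k\ge1$.

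There is a unique $\mathbf E$-morphism
$$T_{c,k}\colon K\{z\}\to J_k,\qquad z\mapsto c+w.$$
By (F2) these morphisms are compatible with truncation. They define a $K$-algebra homomorphism $T_c\colon K\{z\}\to K[[w]]$, the Taylor series at $c$.

**Lemma 3.** *The theory $\mathbf E$ is essentially polynomial if and only if $T_cf$ is a polynomial for every list $z$, every $f\in K\{z\}$ and every point $c$.*

*Proof.* We first show that
$$\operatorname{Rad}K\{z\}=\bigcap_c\ker T_c.\tag{2}$$
Each $T_{c,k}$ is a near-point. Conversely, let $q\colon K\{z\}\to K\oplus N$ be a near-point with $N^k=0$. Write $q(z)=c+\nu$ with $\nu_i\in N$. The homomorphism $J_k\to K\oplus N$ given by $w\mapsto\nu$ is an $\mathbf E$-morphism by (F2). By freeness, its composite with $T_{c,k}$ is $q$. This proves (2), and with it the "only if" direction.

Now suppose that all Taylor series are polynomials. Fix $f\in K\{z\}$ and two points $c,c'$. Apply $T_{(c,c')}$ to (1). By (F2) and freeness, it takes $f(z)$ to $(T_cf)(w)$ and $f(z')$ to $(T_{c'}f)(w')$. Thus
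$$(T_cf)(w)-(T_{c'}f)(w')=\sum_i(c_i+w_i-c_i'-w_i')\,T_{(c,c')}g_i.$$
Every series here is a polynomial, so we may substitute $w=z-c$ and $w'=z-c'$. The right side becomes zero.

Hence the polynomial $Q(z)=(T_cf)(z-c)$ does not depend on $c$. It follows that $T_c(f-Q)=0$ for all $c$. By (2), $f-Q\in\operatorname{Rad}K\{z\}$. ∎

For instance, the smooth, real analytic and entire theories are not essentially polynomial, because they contain $e^z$.

## 4. Proof of Theorem A

In the next two lemmas, $(\mathcal C,*)$ denotes either the category of all $\mathbf E$-algebras with $\odot$, or the category of npd algebras with $\circledcirc$. In both cases $A*W=A\otimes W$ for $A\in\mathcal C$ and $W$ a formal Weil algebra.

Let $\varepsilon$ be even with $\varepsilon^2=0$. For $B\in\mathcal C$, put $B[\varepsilon]=B*K[\varepsilon]=B\oplus B\varepsilon$. Form the pullback
$$
\begin{array}{ccc}
P_B&\longrightarrow&B[\varepsilon]\\
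\downarrow&&\downarrow\\
K&\longrightarrow&B,
\end{array}\tag{3}
$$
where the right-hand map sends $\varepsilon$ to $0$.

**Lemma 4.** *For $A,B\in\mathcal C$, the functor $A*-$ preserves the pullback (3) if and only if $\mu_{A,B}\colon A\otimes B\to A*B$ is bijective.*

*Proof.* The algebra $P_B=K\oplus B\varepsilon$ is a formal Weil algebra. Hence
$$A*P_B=A\oplus(A\otimes B)\varepsilon.$$
By associativity of coproducts, $A*B[\varepsilon]=(A*B)[\varepsilon]$. The pullback of
$$A\longrightarrow A*B\longleftarrow(A*B)[\varepsilon]$$
is $A\oplus(A*B)\varepsilon$. The comparison map is the identity on the first summand and $\mu_{A,B}$ on the second. ∎

**Lemma 5.** *Suppose that $\mathbf E$ is not essentially polynomial. Then there is an npd algebra $B$ such that $\mu_{A,B}\colon A\otimes B\to A*B$ fails to be surjective for every non-algebraic $A\in\mathcal C$.*

*Proof.* By Lemma 3, choose $f\in K\{z\}$ and a point $c$ such that
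$$T_cf=\sum_\alpha t_\alpha w^\alpha$$
is not a polynomial. Here $w^\alpha$ runs over the monomial basis of $K[w]$. Put $B=L(K\{z\})$.

Let $a\in A$ be even and transcendental over $K$, and consider
$$u=f(c+az)\in A*B.$$
Suppose that $u=\mu_{A,B}\bigl(\sum_{j=1}^ra_j\otimes b_j\bigr)$. Let $V$ be the span of $a_1,\dots,a_r$.

For each $k$, the morphism $T_{0,k}$ factors through $B$. It induces a morphism
$$A*B\longrightarrow A*J_k=A\otimes J_k.$$
The image of $u$ is $f(c+aw)$, and by our supposition it lies in $V\otimes J_k$.

The $K$-algebra homomorphism $J_k\to A\otimes J_k$ given by $w_i\mapsto a\otimes w_i$ is an $\mathbf E$-morphism by (F2). Applying it to $f(c+w)=T_{c,k}f$ gives
$$f(c+aw)=\sum_{|\alpha|<k}t_\alpha\,a^{|\alpha|}\otimes w^\alpha.$$
Comparing coefficients for all $k$, we get $t_\alpha a^{|\alpha|}\in V$ for every $\alpha$.

There are only finitely many monomials in each degree, so nonzero $t_\alpha$ occur in infinitely many degrees. The finite-dimensional space $V$ thus contains infinitely many powers of $a$. This contradicts transcendence. ∎

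*Proof of Theorem A.* (1) If $A$ is flat, every $\mu_{A,B}$ is bijective by Lemma 4. Conversely, if every $\mu_{A,B}$ is bijective, then $A\circledcirc-$ is naturally isomorphic to $A\otimes-$ on underlying vector spaces. Tensor product over a field preserves finite limits, so $A$ is flat.

(2) Let $B$ be npd. The image of $\mu_{A,B}$ is a $K$-subalgebra of the npd algebra $A\circledcirc B$. It is closed under all operations, because these act as polynomials. It contains the images of $A$ and $B$, which generate $A\circledcirc B$. So $\mu_{A,B}$ is surjective. It is injective by Lemma 1, and part (1) applies.

(3) If $A$ is algebraic, every $\mu_{A,B}$ is surjective by Lemma 2 and injective by Lemma 1. So $A$ is flat. If $A$ is not algebraic, Lemma 4 shows that it does not preserve the square (3) built from the algebra $B$ of Lemma 5.

Finally, non-algebraic npd algebras always exist. For an even variable $x$, the map $T_0$ shows that $x$ is transcendental in $L(K\{x\})$. This gives the assertion about the conjecture. ∎

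## 5. Proof of Theorem B

**Part (1).** Let the morphisms $B\to B_i$ of npd algebras be jointly injective, and let $0\ne u\in A\circledcirc B$. By Lemma 1(b), $u$ has nonzero image in $V\otimes B$ for some near-point $A\to V$. By (F5), it has nonzero image in some $V\otimes B_i$. This map factors through $A\circledcirc B_i$, so $u$ has nonzero image there.

**Part (2).** Let $\mathcal O_n$ be $C^\infty(\mathbb R^n)$ or $\mathcal O(\mathbb C^n)$, with its usual nuclear Fréchet topology. We use three classical facts.

* **(N1)** The closure of an ideal $I\subset\mathcal O_n$ is $\bigcap_{c,k}(I+\mathfrak m_c^k)$, where $\mathfrak m_c$ is the ideal of the point $c$. This is Whitney's spectral theorem [W], or Cartan's description of closed ideals (see [Fo]), combined with Krull's intersection theorem.
* **(N2)** We have $\mathcal O_m\widehat\otimes\mathcal O_n=\mathcal O_{m+n}$. For closed subspaces $I\subset U$ and $J\subset V$ of Fréchet spaces, the completed projective tensor product $(U/I)\widehat\otimes(V/J)$ is the quotient of $U\widehat\otimes V$ by the closure of $I\otimes V+U\otimes J$ [G].
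* **(N3)** If $U$ is nuclear Fréchet and $V$ is Fréchet, then $U\widehat\otimes V$ is naturally the space of continuous linear maps from the strong dual of $U$ to $V$ [T, Chapter 50]. In particular, $U\widehat\otimes-$ preserves kernels of continuous linear maps between Fréchet spaces.

By the description of near-points in the proof of Lemma 3, (N1) says that $L(\mathcal O_n/I)=\mathcal O_n/\overline I$. Thus finitely generated npd algebras are nuclear Fréchet algebras. Morphisms between them are continuous, because they lift to pullbacks along smooth or holomorphic maps.

For $A=\mathcal O_m/I$ and $B=\mathcal O_n/J$ with $I,J$ closed, (N2) gives
$$A\circledcirc B=\mathcal O_{m+n}/\overline{(I,J)}=A\widehat\otimes B.\tag{4}$$
This identification is familiar from the theory of differentiable algebras [NS]. It is natural, by continuity and the density of $A\otimes B$.

Every finite limit is an equalizer of two maps between finite products. Finite products are preserved by [CR, Theorem 1.4]. It therefore suffices to treat an equalizer
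$$P\longrightarrow B\overset{\alpha}{\underset{\beta}{\rightrightarrows}}C$$
of npd algebras with $P$ finitely generated.

First suppose that $A,B,C$ are finitely generated too. The map $P\to\ker(\alpha-\beta)$ is a continuous bijection of Fréchet spaces. By the open mapping theorem it is a topological isomorphism. Now (4) and (N3) show that the equalizer is preserved.

In general, let $u\in A\circledcirc B$ have equal images in $A\circledcirc C$. Since operations are finitary, $u$ comes from some $u_0\in A_0\circledcirc B_0$, where $A_0\subset A$ and $B_0\subset B$ are finitely generated $\mathbf E$-subalgebras. We may assume $P\subset B_0$. Let $C_0$ be generated by $\alpha(B_0)$ and $\beta(B_0)$. Then $P$ is the equalizer of $B_0\rightrightarrows C_0$.

By part (1), applied in each variable, $A_0\circledcirc C_0\to A\circledcirc C$ is injective. So the two images of $u_0$ in $A_0\circledcirc C_0$ agree. By the finitely generated case, $u_0$ comes from $A_0\circledcirc P$. Hence $u$ comes from $A\circledcirc P$. The comparison map is thus surjective, and it is injective by part (1). ∎

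## 6. Proof of Theorem C

Let $\mathcal G$ be the $C^\infty$-ring of germs at $0$ of smooth functions of one variable $t$.

**Lemma 6.** *An element $b$ of a $C^\infty$-ring $B$ is infinitesimal if and only if $h(b)=0$ for every $h\in C^\infty(\mathbb R)$ that vanishes near $0$. In that case there is a smooth homomorphism $\pi_b\colon\mathcal G\to B$ with $\pi_b(t)=b$.*

*Proof.* Suppose that $b$ is infinitesimal and that $h$ vanishes on $[-2/n,2/n]$. Write $1-n^2b^2=\sum_js_j^2$. The function
$$G(t,y)=1-n^2t^2-\sum_jy_j^2$$
is negative for $|t|>1/n$. So $h(t)=G(t,y)H(t,y)$ for some smooth $H$. Evaluating at $(b,s)$ gives $h(b)=0$.

Conversely, given $n$, choose a smooth $s$ with $s(t)^2=1-n^2t^2$ near $0$. Then $s(b)^2=1-n^2b^2$. The last assertion follows from (F1). ∎

The implication (1)⇒(4) is trivial, and (1)⇒(2) holds because $\mathbb R$ is the initial $C^\infty$-ring.

**(3)⇒(1).** We use the classical principle that ring homomorphisms preserve inequalities witnessed by squares.

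Let $\chi\colon A\to B$ be a ring homomorphism from a $C^\infty$-ring, and let $a\in A^m$ with $m\ge1$. Define ring homomorphisms $\varphi,\psi\colon C^\infty(\mathbb R^m)\to B$ by
$$\varphi(f)=\chi(f(a)),\qquad\psi(f)=f(\chi(a)).$$
We must show that $\varphi=\psi$.

Both maps are $\mathbb Q$-linear and they agree on the coordinates. So they agree on
$$S=\mathbb Q\left[\frac1{1+|x|^2},\frac{x_1}{1+|x|^2},\dots,\frac{x_m}{1+|x|^2}\right].$$
By the Stone–Weierstrass theorem, $S$ is uniformly dense in the continuous functions on the one-point compactification of $\mathbb R^m$.

Let $f$ be smooth and tend to $0$ at infinity. Put $\delta=\varphi(f)-\psi(f)$. Given $n$, choose $q\in S$ with $\sup|f-q|<1/(2n)$. Then $1-4n^2(f-q)^2$ is positive, so it is the square of a smooth function.

Put $u=\varphi(f-q)$ and $v=\psi(f-q)$. Both $1-4n^2u^2$ and $1-4n^2v^2$ are squares in $B$, and $\delta=u-v$. Therefore
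$$1-n^2\delta^2=\tfrac12(1-4n^2u^2)+\tfrac12(1-4n^2v^2)+n^2(u+v)^2$$
is a sum of squares. As $n$ was arbitrary, $\delta$ is infinitesimal, so $\delta=0$.

For an arbitrary smooth $f$, put $h=(1+f^2)^{-1}(1+|x|^2)^{-1}$. Both $h$ and $fh$ tend to $0$ at infinity, so $\varphi$ and $\psi$ agree on them. Since $h$ is a unit, they agree on $f$.

**(2)⇒(3).** We use the standard construction of coefficient fields in a henselian local ring. Let $\mathrm{ev}\colon\mathcal G\to\mathbb R$ be evaluation at $0$, and fix a transcendental real number $\theta$.

Every nonzero rational polynomial in $\theta+t$ has nonzero value at $0$, so is a unit of $\mathcal G$. Thus $\mathcal G$ contains the field $\mathbb Q(\theta+t)$. By Zorn's lemma, this field lies in a maximal subfield $F\subset\mathcal G$.

We claim that $\mathrm{ev}(F)=\mathbb R$. Let $r\in\mathbb R$. If $r$ were transcendental over $\mathrm{ev}(F)$, every nonzero polynomial over $F$ in the constant germ $r$ would be a unit. Then $F(r)$ would be a larger subfield of $\mathcal G$. So $r$ is algebraic over $\mathrm{ev}(F)$.

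Let $Q\in F[Y]$ be the irreducible polynomial corresponding to the minimal polynomial of $r$. Since $r$ is a simple root of $\mathrm{ev}(Q)$, the implicit function theorem gives $y\in\mathcal G$ with $Q(y)=0$ and $y(0)=r$. The ring $F[y]$ is a field, so $y\in F$. This proves the claim.

Hence $\sigma=(\mathrm{ev}|_F)^{-1}\colon\mathbb R\to\mathcal G$ is a ring homomorphism with $\sigma(\theta)=\theta+t$. If $b\in B$ is infinitesimal, then $\pi_b\sigma\colon\mathbb R\to B$ sends $\theta$ to $\theta+b$. By (2), $b=0$.

**(4)⇒(3), for $C^\infty$-reduced $B$.** By Reichard's theorem ([R], as stated in [CR, §4.2]; see also [S, Theorem 2]), there is an $\mathbb R$-algebra homomorphism $s\colon\mathbb R[[t]]\to\mathcal G$ that splits the Taylor map and satisfies $s(t)=t$.

Let $b\in B$ be infinitesimal. The $\mathbb R$-algebra homomorphism
$$\pi_b\circ s\circ T_0\colon C^\infty(\mathbb R)\to B$$
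sends $t$ to $b$ and kills the flat function $\rho(t)=e^{-1/t^2}$. It is smooth by (4), so $\rho(b)=0$.

Suppose that $b$ acquires an inverse $b'$ under a smooth homomorphism $B\to C$. The function $\rho(t)^2+(1-tt')^2$ vanishes nowhere on $\mathbb R^2$, so its value at $(b,b')$ is a unit of $C$. That value is $0$, so $C=0$. Since $B$ is $C^\infty$-reduced, $b=0$. ∎

**Corollary 7.**

(a) *If a $C^\infty$-ring $B$ embeds smoothly in a product of archimedean $C^\infty$-rings and formal Weil algebras, then every $\mathbb R$-algebra homomorphism from a $C^\infty$-ring to $B$ is smooth. This class strictly contains the npd rings.*

(b) *A finitely generated $C^\infty$-reduced ring has this automatic smoothness property if and only if it is npd.*

*Proof.* (a) Apply Theorem C or (F2) to each component. The ring of measurable functions shows that the inclusion is strict.

(b) One direction follows from (a). For the other, Theorem C shows that $B=C^\infty(\mathbb R^m)/I$ is archimedean. Let $f$ vanish on the zero set $Z$ of $I$, and put $g=f(1+f^2)^{-1}(1+|x|^2)^{-1}$.

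If $h$ vanishes near $0$, then $h\circ g$ has compact support disjoint from $Z$. Some finite sum of squares of elements of $I$ is positive on this support, so $h\circ g\in I$. By Lemma 6 the class of $g$ is infinitesimal, hence zero. Thus $f\in I$. So the evaluations at points of $Z$ are jointly injective on $B$. ∎

Theorem C is a complete criterion for ring homomorphisms. For $\mathbb R$-algebra homomorphisms, I obtain a complete criterion only among $C^\infty$-reduced targets.

## 7. Proof of Theorem D

Lemma 2 gives (1)⇒(2) and (1)⇒(4). Exactness of the tensor product over $\mathbb R$ gives (4)⇒(5). Lemmas 4 and 5, applied to the category of all $C^\infty$-rings, give (5)⇒(1).

**(2)⇒(3).** For an $A$-module $M$, the square-zero extension $A\oplus M$ is a $C^\infty$-ring with operations
$$f(a+m)=f(a)+\sum_i(\partial_if)(a)\,m_i.$$
If $D\colon A\to M$ is an $\mathbb R$-linear derivation, then $a\mapsto a+Da$ is an $\mathbb R$-algebra homomorphism. Its smoothness is exactly the formula in (3).

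**(3)⇒(1).** We adapt the well-known argument that $d(e^x)\ne e^x\,dx$ in the Kähler differentials of $C^\infty(\mathbb R)$, which I recall from a MathOverflow answer of D. Speyer.

Suppose that $a\in A$ is transcendental over $\mathbb R$. Choose a prime ideal $\mathfrak p\subset A$ disjoint from the multiplicative set $\mathbb R[a]\setminus\{0\}$. Let $F$ be the fraction field of $A/\mathfrak p$.

Let $0\ne Q\in\mathbb R[X,Y]$. In $Q(t,e^t)$, the term with the highest power of $e^t$ dominates as $t\to+\infty$, and the term with the lowest power dominates as $t\to-\infty$. So this analytic function has finitely many real zeros, each of finite order. Hence
$$Q(t,e^t)=q(t)u(t),$$
where $q$ is a nonzero polynomial and $u$ is a smooth function without zeros. It follows that $Q(a,e^a)=q(a)u(a)\notin\mathfrak p$.

Thus $a$ and $e^a$ are algebraically independent over $\mathbb R$ in $F$. Since $F$ has characteristic zero, it has an $\mathbb R$-linear derivation $D$ with $Da=0$ and $D(e^a)=1$. Composing with $A\to F$ gives a derivation that violates (3). ∎

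## References

[B] D. Borisov, *Topological characterization of various types of rings of smooth functions*, arXiv:1108.5885.

[CR] D. Carchedi and D. Roytenberg, *On theories of superalgebras of differentiable functions*, Theory Appl. Categ. 28 (2013); arXiv:1211.6134. Numbering follows the arXiv text.

[DK] E. Dubuc and A. Kock, *On 1-form classifiers*, Comm. Algebra 12 (1984), 1471–1531.

[Fa] J. J. Faran V, *Functions on the zeroes of dx*, arXiv:math/0408023.

[Fo] O. Forster, *Zur Theorie der Steinschen Algebren und Moduln*, Math. Z. 97 (1967), 376–405.

[G] A. Grothendieck, *Produits tensoriels topologiques et espaces nucléaires*, Mem. Amer. Math. Soc. 16 (1955).

[KKM] G. Kainz, A. Kriegl and P. Michor, *$C^\infty$-algebras from the functional analytic viewpoint*, J. Pure Appl. Algebra 46 (1987), 89–107.

[MR] I. Moerdijk and G. E. Reyes, *Rings of smooth functions and their localizations I*, J. Algebra 99 (1986), 324–336.

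[NS] J. A. Navarro González and J. B. Sancho de Salas, *$C^\infty$-Differentiable Spaces*, Lecture Notes in Math. 1824, Springer, 2003.

[R] K. Reichard, *Nichtdifferenzierbare Morphismen differenzierbarer Räume*, Manuscripta Math. 15 (1975), 243–250.

[S] M. Shiota, *Some results on formal power series and differentiable functions*, Publ. Res. Inst. Math. Sci. 12 (1976), 49–53.

[T] F. Trèves, *Topological Vector Spaces, Distributions and Kernels*, Academic Press, 1967.

[W] H. Whitney, *On ideals of differentiable functions*, Amer. J. Math. 70 (1948), 635–658.
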